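\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\vv}{\mathfrak{v}}

\begin{document}

\title{Edge weights and the boundary curve map for spun-normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and Rubinstein, and in general Tillmann, determined the dimension of the solution space of the $Q$--matching equations of a closed triangulated pseudo-manifold and the rank of its boundary curve map. This paper deduces both from one observation. When written in terms of edge weights, the inhomogeneous matching equations split into one cyclic system for each edge, and these systems can be solved whenever the right hand side is a cocycle on the vertex links. The proof gives explicit solutions and does not distinguish between orientable and non-orientable pseudo-manifolds.
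\end{abstract}

\maketitle

\section*{Introduction}

The spun-normal surfaces of Thurston are described by their quadrilateral coordinates, which satisfy the $Q$--matching equations of Tollefson \cite{To}. Kang and Rubinstein \cite{KR} studied the solution space and its boundary map when the vertex links are tori or Klein bottles. Tillmann \cite[Theorem 0.1]{Ti} corrected the Klein bottle case and extended the result to arbitrary links. This paper gives a short, direct proof of Tillmann's theorem.

Let $P$ be a closed 3--dimensional pseudo-manifold whose triangulation $\tri$ has $t$ tetrahedra, $e$ edges and $v$ vertices. Write $B=\bigsqcup_\vv B_\vv$ for the union of the vertex linking surfaces, and suppose that $v_o$ of them are orientable and $v_n$ are not. The real solutions of the $Q$--matching equations form a subspace $Q(\tri)\subset\R^{3t}$, and the non-negative solutions with coordinate sum one form the polytope $PQ(\tri)$. The boundary curve map $\partial$ records the algebraic intersection numbers of a solution with the closed curves on $B$.

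\begin{thm}[Kang--Rubinstein, Tillmann]\label{thm:main}
For every closed triangulated 3--dimensional pseudo-manifold $P$, the following hold.
\begin{enumerate}
\item $\dim Q(\tri)=3t-e+v_o=\chi(P)+2t-v_n$.
\item The map $\partial\colon Q(\tri)\to H^1(B;\R)$ is onto. The integer points of $Q(\tri)$ map to a subgroup of $H^1(B;\Z)$ which contains $2H^1(B;\Z)$, and so has finite index.
\item $PQ(\tri)$ is non-empty and has dimension $\dim Q(\tri)-1$.
\end{enumerate}
\end{thm}

In \cite{Ti} the target of $\partial$ is written as $\bigoplus_\vv H_1(B_\vv;\R)$. For an orientable link, Poincar\'e duality turns the above map into exactly the map used there. For a non-orientable link, the definition in \cite{Ti} needs a correction: its last step, a projection from the orientable double cover, sends every boundary class to zero. Omitting this step gives the map above, whose target has the same dimension (see Subsection~\ref{sub:twisted}).

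The proofs in \cite{KR,Ti} proceed by opposing estimates. Explicit relations among the $Q$--matching equations bound $\dim Q(\tri)$ from below. A basis for the standard solution space, a description of $\ker\partial$ and a study of the orientable double cover bound it from above. Surjectivity follows because the bounds agree. For oriented triangulations there is a second route, through the symplectic relations of Neumann and Zagier \cite{NZ} and the chain complex of Neumann \cite{N}; see also \cite{DV}. For torus links, Garoufalidis, Hodgson, Hoffman and Rubinstein \cite{GHHR} use it to determine the image of the integer points exactly. An elementary computation of the rank of the edge equations in that setting, adapted from Choi, is given by Futer and Gu\'eritaud \cite[Section 3]{FG}.

The present proof constructs a solution with any prescribed boundary, and reads off the dimension from the number of free choices. Section~\ref{sec:matching} recalls the definitions. Section~\ref{sec:weights} contains the construction (Lemma~\ref{lem:main}) and the proof of the theorem, and Section~\ref{sec:nonor} discusses non-orientable links and an example. The proof uses only linear algebra and the cohomology of closed surfaces.

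The ingredients have precedents. The homogeneous case of Lemma~\ref{lem:main} is essentially the argument of Kang and Rubinstein \cite[Theorem 2.1]{KR}, and formula \eqref{eq:inverse} comes from their edge solutions. Gadgil and Kalelkar \cite{GK} interpret the matching equations, for oriented $P$, by chains on the vertex links. Equation \eqref{eq:jump} is an additive analogue of the identification relations for Zickert's enhanced Ptolemy coordinates \cite{Z}. The contribution here is to apply the edge weight argument with an arbitrary cocycle on the right hand side, which makes the other steps of the earlier proofs unnecessary.

The topology of spun-normal surfaces and the polytopes of admissible solutions, which are also studied in \cite{Ti}, are not treated in this paper.

\section{Matching equations as cochains}\label{sec:matching}

This section fixes notation. The failure of a vector of normal coordinates to satisfy the matching equations is recorded as a 1--cochain on $B$, and both $Q(\tri)$ and $\partial$ are expressed in terms of it.

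\subsection{Pseudo-manifold and vertex links}

The space $P$ is obtained from $t$ disjoint tetrahedra by identifying their faces affinely in pairs, in such a way that no edge is identified with itself in reverse. It has $2t$ faces, so $\chi(P)=v-e+t$. The word \emph{tetrahedron} always refers to a simplex before the identifications are made. Each face $F$ of $P$ comes from two faces of tetrahedra, which are labelled $F^-$ and $F^+$ arbitrarily.

The normal triangles at the $4t$ corners of the tetrahedra form the closed surface $B$. Its triangulation has $6t$ edges, namely three normal arcs in each face of $P$, and $2e$ vertices, namely two on each edge of $P$. Let
\[
C^0\xrightarrow{\ \delta\ }C^1\xrightarrow{\ \delta\ }C^2
\]
be the real cochain complex of the \emph{dual} cell decomposition of $B$. These spaces have dimensions $4t$, $6t$ and $2e$. The dual edge through a normal arc in $F$ is directed from $F^-$ to $F^+$. Since $\dim H^2(B;\R)=v_o$, the second map has rank $2e-v_o$. The space $Z^1$ of 1--cocycles therefore satisfies
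\begin{equation}\label{eq:Z}
\dim Z^1=6t-2e+v_o.
\end{equation}

\subsection{Normal coordinates and their defect}

A vector of \emph{normal coordinates} is a pair $(x,y)\in\R^{3t}\times\R^{4t}$. In a tetrahedron with vertices $i,j,k,l$, the entry $x_{ij|kl}$ belongs to the quadrilateral separating $ij$ from $kl$, and $y_i$ belongs to the triangle at $i$. In particular, $y\in C^0$. The number of normal arcs cutting off $i$ in the face $ijk$ is
\[
n_i(ijk)=y_i+x_{il|jk}.
\]
Define the \emph{defect} $D(x,y)\in C^1$ to be the cochain whose value on the dual edge through the arc cutting off $i$ in $F$ is
\[
n_i(F^+)-n_i(F^-).
\]
The usual matching equations are $D(x,y)=0$. The map $D$ is linear, and
\begin{equation}\label{eq:split}
D(x,y)=D(x,0)+\delta y.
\end{equation}

\subsection{The Q--matching equations}\label{sub:Q}

Let $E$ be an edge of $P$ of degree $d$, with ends $a$ and $b$. A walk once around $E$ visits its $d$ pre-images in cyclic order. The $m$--th of these, $m\in\Z/d$, is the edge $ab$ of a tetrahedron labelled $a\,b\,c_m\,c_{m+1}$, which is entered through the face $a\,b\,c_m$. (These tetrahedra need not be distinct.) Let $\alpha_m$ and $\beta_m$ be the dual edges through the arcs cutting off $a$ and $b$ in that face, directed along the walk. As $E$ is not identified with itself in reverse, $\sum\alpha_m$ and $\sum\beta_m$ are the boundaries of the dual 2--cells at the two ends of $E$. The value of $D(x,0)$ on $\sum\alpha_m$ is
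\[
\sum_{m\in\Z/d}\bigl(x_{ac_{m+1}|bc_m}-x_{ac_m|bc_{m+1}}\bigr),
\]
and its value on $\sum\beta_m$ is the negative of this. The vanishing of this sum is, by definition, the \emph{$Q$--matching equation} of $E$. Together with \eqref{eq:split}, this gives
\begin{equation}\label{eq:Q}
D(x,y)\in Z^1\quad\Longleftrightarrow\quad x\in Q(\tri).
\end{equation}

\subsection{The boundary curve map}

For $x\in Q(\tri)$, let
\[
\partial x=[D(x,0)]\in H^1(B;\R).
\]
By \eqref{eq:split}, $\partial x=[D(x,y)]$ for every $y$. If $x$ is integral, then so is $\partial x$.

To evaluate $\partial x$ on a closed curve $\gamma$ in $B$, give each side of a triangle of $B$ the coordinate of the quadrilateral in the same tetrahedron which has that normal arc. Add this number whenever $\gamma$ enters the triangle through the side, and subtract it whenever $\gamma$ leaves. The result is the number $\nu_x(\gamma)$ of \cite[Section 3.1]{Ti}. For orientable $B_\vv$, the boundary curve class is defined there as the class whose intersection number with each $\gamma$ is $\nu_x(\gamma)$, that is, as the Poincar\'e dual of $\partial x|_{B_\vv}$.

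\section{Edge weights}\label{sec:weights}

This section shows that every cocycle is a defect. The equations are solved first for the edge weights, one edge of $P$ at a time, and then for the normal coordinates, one tetrahedron at a time.

\subsection{Weights in a tetrahedron}

The \emph{weight} of $(x,y)$ on the edge $ij$ of a tetrahedron is the number of corners of normal discs on this edge:
\begin{equation}\label{eq:weight}
w_{ij}=y_i+y_j+x_{ik|jl}+x_{il|jk}=n_i(ijk)+n_j(ijk).
\end{equation}
The six weights can be prescribed arbitrarily. Indeed, substitution in \eqref{eq:weight} shows that they are realised by
\begin{equation}\label{eq:inverse}
y_i=\tfrac12(w_{ij}+w_{ik}+w_{il}),\qquad x_{ij|kl}=-\tfrac12(w_{ij}+w_{kl}).
\end{equation}
Hence the linear map $\R^{7t}\to\R^{6t}$ taking $(x,y)$ to its weights is onto, and its fibres have dimension $t$.

\subsection{Prescribed defect and Proof of Theorem \ref{thm:main}}

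\begin{lem}[Every cocycle is a defect]\label{lem:main}
For each $z\in Z^1$, the solutions of $D(x,y)=z$ form a non-empty affine space of dimension $t+e$. If the values of $z$ are even integers, then there is an integral solution.
\end{lem}

\begin{proof}
For a face $F=ijk$, let $z_i,z_j,z_k$ be the values of $z$ on the three dual edges through $F$. Three real numbers are determined by their pairwise sums. So, by \eqref{eq:weight}, $D(x,y)=z$ holds if and only if
\begin{equation}\label{eq:jump}
w_{ij}(F^+)-w_{ij}(F^-)=z_i+z_j
\end{equation}
for every face $F$ and each of its three sides $ij$.

Each of these equations involves only pre-images of a single edge of $P$. Fix an edge $E$, and let $w_m$ be the weight on its $m$--th pre-image. In the notation of Subsection~\ref{sub:Q}, the equations belonging to $E$ are
\[
w_m-w_{m-1}=z(\alpha_m)+z(\beta_m),\qquad m\in\Z/d.
\]
Since $z$ is a cocycle, $\sum z(\alpha_m)=\sum z(\beta_m)=0$. The right hand sides thus add up to zero, and this cyclic system has exactly one solution for each choice of $w_0$.

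It follows that the weights satisfying \eqref{eq:jump} form an affine space of dimension $e$. Its pre-image in $\R^{7t}$ has dimension $t+e$. If $z$ is even, choose $w_0=0$ at every edge. Then all weights are even, and \eqref{eq:inverse} gives an integral solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By \eqref{eq:Q} and Lemma~\ref{lem:main}, $D$ maps $Q(\tri)\times\R^{4t}$ onto $Z^1$ with kernel of dimension $t+e$. So \eqref{eq:Z} gives
\[
\dim Q(\tri)+4t=(t+e)+(6t-2e+v_o).
\]
Hence $\dim Q(\tri)=3t-e+v_o$, which equals $\chi(P)+2t-v_n$.

(2) Given $z\in Z^1$, solve $D(x,y)=z$. Then $x\in Q(\tri)$ and $\partial x=[z]$. If $z$ is twice an integral cocycle, then $x$ may be taken to be integral. Since $H^1(B;\Z)$ is finitely generated, its subgroup $2H^1(B;\Z)$ has finite index.

(3) The vector $x=(1,\dots,1)$ has $D(x,0)=0$ and so lies in $Q(\tri)$. As its entries are positive, $PQ(\tri)$ contains a neighbourhood of $x/(3t)$ in the hyperplane of $Q(\tri)$ on which the coordinate sum is one.
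\end{proof}

\section{Non-orientable links}\label{sec:nonor}

The proof is complete. This section justifies the choice of target for $\partial$ and carries out the construction for the Gieseking manifold.

\subsection{The target of the boundary curve map}\label{sub:twisted}

Let $B_\vv$ be non-orientable, with orientable double cover $\pi\colon\widetilde B_\vv\to B_\vv$ and deck transformation $\sigma$. For $\xi\in H^1(B_\vv;\R)$, let $\hat\xi\in H_1(\widetilde B_\vv;\R)$ be the Poincar\'e dual of $\pi^*\xi$. The map $\pi^*$ is an isomorphism onto the $\sigma$--invariant classes, and $\sigma$ reverses orientation. So $\xi\mapsto\hat\xi$ is an isomorphism onto the $(-1)$--eigenspace of $\sigma_*$. In particular,
\[
\pi_*\hat\xi=\pi_*\sigma_*\hat\xi=-\pi_*\hat\xi,\qquad\text{and so}\qquad \pi_*\hat\xi=0.
\]

In \cite[Section 3.1]{Ti}, the boundary curve class of $x$ on $B_\vv$ is defined to be $\pi_*\hat\xi$, where $\xi=\partial x|_{B_\vv}$. Read literally, this component of the map is zero, and it is not onto $H_1(B_\vv;\R)$ unless $B_\vv$ is a projective plane. The class to retain is $\hat\xi$, which is denoted by $\nu_\vv(x)$ in \cite{Ti}. It lies in the first homology of $B_\vv$ with coefficients twisted by the orientation character, and Theorem~\ref{thm:main} says that every class in this group occurs.

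If an untwisted target is preferred, note that $H^1(B_\vv;\Z)$ and $H_1(B_\vv;\Z)/\text{torsion}$ are free abelian of the same rank. Any identification of the two turns $\partial$ into a surjection onto $\bigoplus_\vv H_1(B_\vv;\R)$ which takes the integer points to a subgroup of finite index in the integer lattice.

\subsection{The Gieseking manifold}

Take one tetrahedron $0123$, and glue $F^-=012$ to $F^+=310$ and $G^-=023$ to $G^+=321$, matching the vertices in the order listed. There is a single edge, and the walk around it visits
\[
01,\quad 31,\quad 03,\quad 20,\quad 23,\quad 21.
\]
Denote the dual edges by $f_0,f_1,f_2$ and $g_0,g_2,g_3$, according to the vertex cut off in $F^-$ or $G^-$. A cochain $z$ is a cocycle if and only if
\[
z(f_0)-z(g_0)=2z(f_1)=-2z(g_2).
\]
The edges $f_2,g_0,g_3$ form a spanning tree, so evaluation on the loop $f_1$ identifies $H^1(B;\Z)$ with $\Z$. The link is a Klein bottle. Writing $(p,q,r)=(x_{01|23},x_{02|13},x_{03|12})$, one finds that $Q(\tri)$ is the plane $p+q=2r$ and that $\partial x=r-q$.

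The generator of $H^1(B;\Z)$ is represented by the cocycle which vanishes on the tree and takes the values $2,1,-1$ on $f_0,f_1,g_2$. Along the walk, \eqref{eq:jump} prescribes the jumps $3,0,-2,-1,-1,1$. Starting from $w_{01}=0$, the weights are $0,3,3,1,0,-1$. Formula \eqref{eq:inverse} now gives $(p,q,r)=(0,-2,-1)$, which lies in $Q(\tri)$ and has $\partial x=1$.

\begin{thebibliography}{99}

\bibitem{DV} T. Dimofte and R. van der Veen, \emph{A spectral perspective on Neumann--Zagier}, arXiv:1403.5215.

\bibitem{FG} D. Futer and F. Gu\'eritaud, \emph{From angled triangulations to hyperbolic structures}, Contemp. Math. \textbf{541} (2011), 159--182.

\bibitem{GK} S. Gadgil and T. Kalelkar, \emph{A chain complex and quadrilaterals for normal surfaces}, arXiv:0810.0342.

\bibitem{GHHR} S. Garoufalidis, C. D. Hodgson, N. R. Hoffman and J. H. Rubinstein, \emph{The 3D-index and normal surfaces}, Illinois J. Math. \textbf{60} (2016), 289--352.

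\bibitem{KR} E. Kang and J. H. Rubinstein, \emph{Ideal triangulations of 3--manifolds I: spun normal surface theory}, Geom. Topol. Monogr. \textbf{7} (2004), 235--265.

\bibitem{N} W. D. Neumann, \emph{Combinatorics of triangulations and the Chern--Simons invariant for hyperbolic 3--manifolds}, in: Topology '90, de Gruyter, Berlin, 1992, 243--271.

\bibitem{NZ} W. D. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.

\bibitem{Ti} S. Tillmann, \emph{Normal surfaces in topologically finite 3--manifolds}, Enseign. Math. (2) \textbf{54} (2008), 329--380. References in the text are to the preprint, arXiv:math/0406271.

\bibitem{To} J. L. Tollefson, \emph{Normal surface $Q$--theory}, Pacific J. Math. \textbf{183} (1998), 359--374.

\bibitem{Z} C. K. Zickert, \emph{Ptolemy coordinates, Dehn invariant and the $A$--polynomial}, Math. Z. \textbf{283} (2016), 515--537.

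\end{thebibliography}

\end{document}
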